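\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Finite sets form a pseudoalgebra that cannot be strictified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Shulman's theorem that the 2-monad for strict 3-categories, a finitary 2-monad on a locally finitely presentable 2-category, has a pseudoalgebra equivalent to no strict algebra.
  The pseudoalgebra consists of finite sets under disjoint union, and the obstruction comes from reading one pseudomorphism axiom at two pasting diagrams.
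  The proof uses no tricategories, distributive laws or coherence theorems.
  The same comparison applies to every non-symmetric braided monoidal category, and it also yields a finitary counterexample on $\Cat$ itself.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many structures on categories come in a strict form, whose laws are equations, and a weak form, whose laws are coherent isomorphisms.
In the theory of 2-monads~\cite{bkp} these forms appear as strict algebras and pseudoalgebras, and one can ask of any 2-monad whether each of its pseudoalgebras is equivalent to a strict algebra.
Power~\cite{power} obtained a positive answer for 2-monads compatible with a suitable factorization system, and Lack~\cite{lack} for those preserving certain codescent objects.
Lack also showed that some hypothesis is needed.

Shulman~\cite{shulman} proved that the answer can be negative even for a finitary 2-monad on a locally finitely presentable 2-category.
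His example is the 2-monad $T_{\Cat}$ on $\Cat$-enriched 2-graphs whose strict algebras are strict 3-categories.
He builds it from a distributive law, and then determines all of its pseudoalgebras, using pseudo distributive laws and the comparison of biased with unbiased bicategories.
They turn out to be a class of tricategories.
The theorem is then deduced either from the existence of Gray-categories not triequivalent to strict 3-categories, or from the description of braided monoidal categories as iterated pseudomonoids in~\cite[\S5]{js}.

Our aim is to prove the same theorem, for the same 2-monad, directly from the definitions.
We do not classify the pseudoalgebras, but write down just one, which sends a pasting diagram of finite sets to their disjoint union.
Its axioms hold because a map out of a disjoint union is determined on the summands.
We then exhibit two components of its associativity constraint, an identity and a transposition, which every pseudomorphism to a strict algebra must identify.

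The ingredients have a history.
The idea of passing to structures with one 0-cell and one 1-cell, where the Eckmann--Hilton argument~\cite{eh} applies, is that of Shulman's second proof, which is the closest predecessor of ours.
Composing globular diagrams in a symmetric or braided monoidal category, with permutations or braids as constraints, goes back to Batanin~\cite{batanin98,batanin08}; see~\cite{weber} for the setting of pseudoalgebras.
Cheng and Corner~\cite{cc} use Eckmann--Hilton arguments to analyse weak maps for a related 2-monad on the same 2-category.
What we add is the observation that a single cancellation in the pseudomorphism axiom can replace the classification.

In \S\ref{sec:psalg} we fix notation for pseudoalgebras, in \S\ref{sec:monad} we describe the 2-monad, and in \S\ref{sec:main} we prove the theorem.
The last two sections are supplements, on which that proof does not depend.
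In \S\ref{sec:braided} we recover Shulman's examples coming from braided monoidal categories.
In \S\ref{sec:cat} we apply the same cancellation to a very small 2-monad on $\Cat$; we know of no earlier counterexample with that base.

\section{Pseudoalgebras and their morphisms}
\label{sec:psalg}

Let $(T,\mu,\eta)$ be a strict 2-monad on a 2-category.
We call the 2-cells of this 2-category \emph{transformations}, and write $\circ$ for their composition and juxtaposition for whiskering.
All the pseudoalgebras we construct will have an identity as their unit constraint.
Such a \textbf{pseudoalgebra} is given by an object $A$, a morphism $a\colon TA\to A$ with $a\eta_A=1$, and an invertible transformation $\alpha\colon a\,Ta\Rightarrow a\mu_A$ satisfying
\begin{gather}
  \alpha\eta_{TA}=1,\qquad \alpha\,T\eta_A=1, \label{eq:unit}\\
  (\alpha\mu_{TA})\circ(\alpha\,T^2a)=(\alpha\,T\mu_A)\circ(a\,T\alpha). \label{eq:assoc}
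\end{gather}
It is \textbf{strict} when $\alpha$ is an identity.

A \textbf{pseudomorphism} from $(A,a,\alpha)$ to a strict algebra $(B,b)$ is a morphism $f\colon A\to B$ with an invertible transformation $\bar f\colon b\,Tf\Rightarrow fa$, subject to a unit axiom, which we shall not need, and to the axiom
$(f\alpha)\circ(\bar f\,Ta)\circ(b\,T\bar f)=\bar f\mu_A$.
In our examples, transformations are families of natural transformations, and the component of this axiom at an object $P$ reads
\begin{equation}\label{eq:key}
  f(\alpha_P)\circ\bar f_{Ta(P)}\circ(b\,T\bar f)_P=\bar f_{\mu(P)}.
\end{equation}
Equivalence of pseudoalgebras means equivalence in the 2-category of pseudoalgebras and pseudomorphisms.
So if $A$ is equivalent to $B$, there is a pseudomorphism as above in which $f$ is an equivalence in the base 2-category.

\section{The free 3-category monad}
\label{sec:monad}

A \textbf{$\Cat$-enriched 2-graph} $A$ is a directed graph $A_1\rightrightarrows A_0$ of \emph{1-cells} and \emph{0-cells}, with a small category $A(u,v)$ for each parallel pair $u,v$ of 1-cells.
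The objects and arrows of these categories are its \emph{2-cells} and \emph{3-cells}.
A morphism $f\colon A\to B$ is a map of directed graphs together with functors $A(u,v)\to B(fu,fv)$.
A transformation $f\Rightarrow g$ can exist only when $f$ and $g$ agree on 0- and 1-cells, and is then a family of natural transformations between these functors.
This defines a 2-category $\cK$, called $\cG(\cG(\Cat))$ in~\cite{shulman}.
An equivalence in $\cK$ is faithful on each category $A(u,v)$.

A \textbf{column} from $u$ to $v$ is a string of $k\ge 0$ consecutive 2-cells leading from $u$ to $v$, called its \emph{entries}.
Let $TA$ have the 0-cells of $A$, and finite paths in $A$ as its 1-cells.
A 2-cell from $(u_1,\dots,u_n)$ to $(v_1,\dots,v_n)$ is a \textbf{diagram}: a list of $n$ columns, the $i$th going from $u_i$ to $v_i$.
There are no 2-cells between paths of different lengths.
A 3-cell of $TA$ is a diagram of the same kind whose entries are 3-cells of $A$.
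On morphisms and transformations, $T$ acts entry by entry.

Diagrams can be composed horizontally ($*$), by placing them side by side, and vertically ($\cdot$), by concatenating corresponding columns.
We write both operations in diagrammatic order.
They make $TA$ a strict 3-category.
Let $\eta$ regard a cell as a path of length one or a diagram with one column and one entry, and let $\mu$ compose a path of paths or a diagram of diagrams.
This is the 2-monad $T_{\Cat}$ of~\cite{shulman}.
Its basic properties are standard, but we include their proof.

\begin{prop}\label{prop:monad}
  The 2-category $\cK$ is locally finitely presentable, and $T$ is a finitary 2-monad on it whose strict algebras are the strict 3-categories.
\end{prop}
\begin{proof}
  A morphism from $A$ to a strict 3-category $B$ extends uniquely to a 3-functor $TA\to B$: compose each column vertically, and then compose the results horizontally.
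  (The interchange law says that this preserves vertical composites.)
  Thus $T$ is the monad of the free 3-category adjunction.
  It is a 2-monad because $\eta$ and $\mu$ only reposition entries.
  Every strict 3-category is therefore an algebra.
  Conversely, an algebra $(B,b)$ acquires composites and identities by applying $b$ to those of $TB$.
  Since $b$ preserves these operations and has the section $\eta$, they inherit the 3-category laws from $TB$, and $b$ is the resulting composition map.

  Putting $A_2=\sum_{u,v}A(u,v)$ identifies $\cK$ with the 2-category of those globular objects $A_2\rightrightarrows A_1\rightrightarrows A_0$ in $\Cat$ for which $A_1$ and $A_0$ are discrete.
  This full sub-2-category of a presheaf 2-category is closed under filtered colimits, and is reflective (replace $A_1$ and $A_0$ by their sets of components).
  Hence it is locally finitely presentable.
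  Each $(TA)_k$ is a sum, indexed by shapes, of finite limits of the $A_j$, so $T$ preserves filtered colimits.
\end{proof}

The one fact we need about strict 3-categories is the Eckmann--Hilton argument.

\begin{lem}\label{lem:eh}
  If $w$ is an identity 1-cell of a strict 3-category $B$, then $\phi\cdot\psi=\psi\cdot\phi$ for all arrows $\phi,\psi$ of $B(w,w)$.
\end{lem}
\begin{proof}
  The identity 3-cell $\iota$ on the identity 2-cell of $w$ is a unit for both $*$ and $\cdot$.
  By interchange,
  $\phi\cdot\psi=(\phi*\iota)\cdot(\iota*\psi)=\phi*\psi=(\iota*\psi)\cdot(\phi*\iota)=\psi\cdot\phi$.
\end{proof}

\section{The pseudoalgebra of finite sets}
\label{sec:main}

Let $A$ have one 0-cell and one 1-cell $e$, and let $A(e,e)$ be the category of the sets $\mathbf n=\{1,\dots,n\}$, for $n\ge0$, and all functions between them.
We form disjoint unions by ordinal sum.
Define $a\colon TA\to A$ by sending a diagram of sets, or of functions, to the sum of its entries, read one column at a time from left to right, and downwards in each column.
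Then $a\eta_A=1$.

A 2-cell $P$ of $T^2A$ is a diagram of diagrams of sets.
The entries of $\mu(P)$ are the innermost entries of $P$, each position being used exactly once.
So $a\,Ta(P)$ and $a\mu(P)$ are sums of the same family of sets, possibly taken in different orders.
Let $\alpha_P$ be the bijection carrying each summand of the first identically onto the corresponding summand of the second.
This is natural in $P$.

\begin{prop}\label{prop:psalg}
  $(A,a,\alpha)$ is a pseudo $T$-algebra.
\end{prop}
\begin{proof}
  When $P$ is in the image of $\eta_{TA}$ or of $T\eta_A$, the two orders coincide, which gives~\eqref{eq:unit}.
  Now evaluate~\eqref{eq:assoc} at a 2-cell $R$ of $T^3A$.
  Each of the four sets involved is the sum of the innermost entries of $R$ in some order.
  (The two ways of flattening $R$ put each entry in the same place, as one sees by giving the entries distinct labels and using the associativity of $\mu$.)
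  Each of the four maps carries every summand identically onto the corresponding summand.
  Hence so do both composites, and they are equal.
\end{proof}

\begin{thm}[Shulman]\label{thm:main}
  There is a pseudo $T$-algebra that is equivalent to no strict $T$-algebra.
  Indeed, no pseudomorphism from $(A,a,\alpha)$ to a strict algebra is faithful on $A(e,e)$.
\end{thm}
\begin{proof}
  Writing a dash for an empty column, consider the two-column diagrams
  \[ l=[\,\one\mid-\,],\qquad r=[\,-\mid\one\,], \]
  and stack them in both orders to obtain two 2-cells of $T^2A$, each with one column:
  \[ P=\begin{bmatrix}l\\r\end{bmatrix},\qquad Q=\begin{bmatrix}r\\l\end{bmatrix}. \]
  Since $l\cdot r=r\cdot l$ and $a(l)=a(r)=\one$, we have
  \[ \mu(P)=[\,\one\mid\one\,]=\mu(Q),\qquad
     Ta(P)=\begin{bmatrix}\one\\\one\end{bmatrix}=Ta(Q). \]
  In both $\mu(P)$ and $\mu(Q)$, the entry of $l$ is read before that of $r$.
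  So $\alpha_P$ is the identity of $\mathbf 2$, whereas $\alpha_Q$ is the transposition.

  Let $(f,\bar f)$ be a pseudomorphism to a strict algebra $(B,b)$.
  The existence of $\bar f$ forces $b\,Tf$ and $fa$ to agree on 1-cells.
  At the empty path, this says that $w=f(e)$ is an identity 1-cell.
  The components $\bar f_l$ and $\bar f_r$ are arrows of $B(w,w)$, so Lemma~\ref{lem:eh} gives
  \[ (b\,T\bar f)_P=\bar f_l\cdot\bar f_r=\bar f_r\cdot\bar f_l=(b\,T\bar f)_Q. \]
  Thus the instances of~\eqref{eq:key} at $P$ and at $Q$ agree in every term except possibly the first.
  All the terms are invertible, so $f(\alpha_P)=f(\alpha_Q)$.
  Therefore $f$ is not faithful, and in particular is not an equivalence.
\end{proof}

\section{Braided monoidal categories}
\label{sec:braided}

Shulman also shows that each non-symmetric braided monoidal category provides a counterexample.
To recover this, we replace permutations by braids and use two classical facts.
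First, each permutation is induced by exactly one \emph{permutation braid}, meaning a positive braid in which no two strands cross more than once~\cite{em}.
Second, in a braided strict monoidal category, braids act by natural isomorphisms on iterated tensor products, compatibly with composition, juxtaposition and the replacement of a strand by parallel strands~\cite{js}.
Strictness is no restriction, since every braided monoidal category is braided equivalent to a strict monoidal one~\cite{js}.

\begin{prop}\label{prop:braided}
  Let $C$ be a strict monoidal category with a braiding $\beta$.
  The 2-graph $A$ with one 0-cell, one 1-cell $e$, and $A(e,e)=C$ has a pseudo $T$-algebra structure which can be equivalent to a strict one only if $\beta$ is a symmetry and $\beta_{x,x}=1$ for all $x$.
\end{prop}
\begin{proof}
  Define $a$ as before, with $\otimes$ in place of the sum, and let $\alpha_P$ be the action of the permutation braid relating the two orders.
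  Then~\eqref{eq:unit} holds as before.
  For~\eqref{eq:assoc}, give each innermost entry of a 2-cell of $T^3A$ its column number $c_i$ and row number $r_i$ at each of the three levels, starting from the outside.
  The two sides pass through the following lexicographic orders, each step being a permutation braid:
  \begin{gather*}
    c_1r_1c_2r_2c_3r_3\;\to\; c_1c_2r_1r_2c_3r_3\;\to\; c_1c_2c_3r_1r_2r_3,\\
    c_1r_1c_2r_2c_3r_3\;\to\; c_1r_1c_2c_3r_2r_3\;\to\; c_1c_2c_3r_1r_2r_3.
  \end{gather*}
  On the first line, strands that cross in the first step differ in $c_2$, and those that cross in the second agree in $c_2$.
  On the second line, strands that cross in the first step agree in $r_1$, and those that cross in the second differ in $r_1$.
  So both composites are permutation braids for the same permutation, and they are equal.

  Now repeat the proof of Theorem~\ref{thm:main} with $l=[\,x\mid-\,]$ and $r=[\,-\mid y\,]$, so that $\alpha_P=1$ and $\alpha_Q=\beta_{y,x}$.
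  If $\phi_{x,y}$ denotes the component of $\bar f$ at the column with entries $x,y$, cancellation in~\eqref{eq:key} leaves
  $\phi_{x,y}=f(\beta_{y,x})\circ\phi_{y,x}$.
  Hence $f(\beta_{x,x})=1$ and $f(\beta_{y,x}\circ\beta_{x,y})=1$.
  When $f$ is an equivalence it is faithful, and the claim follows.
\end{proof}

\section{A counterexample on categories}
\label{sec:cat}

If one wants only some finitary 2-monad for which strictification fails, pasting diagrams can be avoided as well.
Let $I=\{x,y,z\}$ be the semigroup with $xi=yi=y$ and $zi=z$ for all $i\in I$, and let $M=I\cup\{1\}$ be the monoid obtained by adjoining a unit.
The set $\pi_0C$ of components of a category $C$, regarded as a discrete category, is 2-functorial in $C$: natural transformations go to identities.
Put
\[ SC=C+(I\times\pi_0C). \]
Then $\pi_0SC=M\times\pi_0C$, so that $S^2C=SC+(I\times M\times\pi_0C)$.
Let $\eta$ be the inclusion of $C$, and let $\mu$ be the identity on $SC$ and send $(i,m,c)$ to $(im,c)$.
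These are 2-natural, and the monad laws reduce to the monoid laws of $M$.
The 2-monad $S$ is finitary because $\pi_0$ preserves colimits.

\begin{thm}\label{thm:cat}
  The finitary 2-monad $S$ on $\Cat$ has a pseudoalgebra that is equivalent to no strict algebra.
\end{thm}
\begin{proof}
  Let $A$ be the group $\{\pm1\}$, regarded as a category with one object.
  Then
  \[ SA=A+I,\qquad S^2A=SA+(I\times M),\qquad S^3A=S^2A+(I\times M\times M). \]
  Let $a\colon SA\to A$ be the unique functor with $a\eta_A=1$.
  Let $\alpha$ have component $-1$ at $(x,z)\in I\times M$, and $1$ at every other object.
  This is natural, since $I\times M$ is discrete, and it satisfies~\eqref{eq:unit}.
  On the summand $S^2A$ of $S^3A$, both sides of~\eqref{eq:assoc} are $\alpha$.
  At $(i,m,n)$ that axiom says
  \[ \alpha_{(im,n)}\,\alpha_{(i,m)}=\alpha_{(i,mn)}. \]
  This is clear if $m=1$.
  If $m\in I$, it holds because $im\ne x$, and because $mn=z$ exactly when $m=z$.
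  So we have a pseudoalgebra.

  Take $P=(x,z)$ and $Q=(x,x)$.
  Then $\mu(P)=y=\mu(Q)$ and $Sa(P)=x=Sa(Q)$.
  For any pseudomorphism $(f,\bar f)$ to a strict algebra, $S\bar f$ is an identity at both $P$ and $Q$, since they lie in the summand $I\times\pi_0SA$.
  So~\eqref{eq:key} gives $f(-1)=f(1)$, and $f$ is not an equivalence.
\end{proof}

\begin{rmk}
  By~\cite{power}, strictification holds for every 2-monad on $\Cat$ that preserves bijective-on-objects functors.
  The 2-monad $S$ does not preserve them, because such a functor can merge components.
  Theorem~\ref{thm:cat} shows that Power's hypothesis cannot be replaced by finitarity, even over $\Cat$.
\end{rmk}

\end{document}
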